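\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\lam}{\lambda}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Optimal rates for systems with fast switching]
{Optimal rates and nonlinear initial layers for weakly coupled
Hamilton--Jacobi systems with fast oscillating switching}
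\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mitake and Tran proved that solutions of a weakly coupled Hamilton--Jacobi
system with fast constant switching rates are within $O(\ep^{1/3})$ of their
matched asymptotic solutions. We extend this estimate to switching rates which
oscillate in space and may vanish, and we find the optimal rate in every
dimension, without convexity. For constant or positive switching rates it is
$O(\ep^{1/2})$ on the line, $o(\ep^{1/3})$ in the plane, and $O(\ep^{1/3})$ in
higher dimensions. Allowing the switching to vanish costs exactly one
dimension. With oscillating switching the initial layer is nonlinear, the
effective initial datum depends on the Hamiltonians at infinity, and
homogenization can fail if they have no recession functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the speed of convergence, as $\ep\to0$, of the viscosity
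solution $u^\ep=(u^\ep_1,\dots,u^\ep_N)$, $N\ge2$, of
\[
({\rm C}_\ep)\qquad
\begin{cases}
(u_i^\ep)_t+H_i\big(\frac x\ep,Du_i^\ep\big)
+\frac1\ep\sum_{j\ne i}c_{ij}\big(\frac x\ep\big)(u_i^\ep-u_j^\ep)=0
&\text{in }\R^n\times(0,\infty),\\
u_i^\ep(\cdot,0)=f_i&\text{on }\R^n .
\end{cases}
\]
The data $f=(f_1,\dots,f_N)$ are Lipschitz, the Hamiltonians $H_i$ are
continuous, and the switching rates $c_{ij}$ are continuous and nonnegative.
We write $(B(y)z)_i:=\sum_{j\neq i}c_{ij}(y)(z_i-z_j)$ for $z\in\R^N$, and we
make the following assumptions.
\begin{itemize}
\item[(A1)] $H_i(y,p)\to\infty$ as $|p|\to\infty$, uniformly in $y$.
\item[(A2)] $H_i$ and $c_{ij}$ are $\Z^n$-periodic in $y$.
\item[(A3)] $|H_i(y,p)-H_i(y,q)|\le K|p-q|$ for some $K\ge1$.
\item[(A4)] The directed graph with an edge $i\to j$ whenever
$c_{ij}\not\equiv0$ is strongly connected.
\end{itemize}
Nothing more is assumed when the $c_{ij}$ are constants. \emph{Only when some
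$c_{ij}$ is not constant} do we also require the next condition.
\begin{itemize}
\item[(A5)] The differences $f_i-f_j$ are bounded. There are functions
$H_i^\infty(y,p)$, positively homogeneous of degree one in $p$, and constants
$c_0,C>0$, $\gamma\in[0,\frac12)$, such that
\[
H_i^\infty(y,p)\ge c_0|p|,\qquad
|H_i(y,p)-H_i^\infty(y,p)|\le C(1+|p|)^\gamma .
\]
\end{itemize}
We call the switching \emph{nondegenerate} if the $c_{ij}$, $i\ne j$, are all
constant or are all strictly positive.

\subsection{Background: Rates of Convergence}

Periodic homogenization of a single Hamilton--Jacobi equation goes back to
Lions, Papanicolaou and Varadhan \cite{LPV} and to Evans \cite{E}.
Capuzzo-Dolcetta and Ishii \cite{CDI} proved the rate $O(\ep^{1/3})$. For
convex Hamiltonians, Tran and Yu \cite{TY} obtained the optimal rate $O(\ep)$,
and Cooperman \cite{Co} showed that convergence can be slower without
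convexity. For a single nonconvex equation, the recent work \cite{JSTY} proves
the sharp rate $O(\ep^{1/2})$ when $n=1$. It also gives examples with errors
of order $\ep^{1/3}|\log\ep|^{-4/3}$ when $n=2$ and $\ep^{1/3}$ when $n\ge3$.
We quote these results from the account in \cite[Section 1.1]{LWZ}.

The system $({\rm C}_\ep)$ describes a control problem or a differential game
whose dynamics jump from mode $i$ to mode $j$ at rate $c_{ij}/\ep$. Mitake and
Tran \cite{MT} studied constant rates. They discovered the initial layer and,
for two equations under (A1)--(A3), proved an $O(\ep^{1/3})$ estimate for the
distance to the matched solution \cite[Theorem 1.3]{MT}. Fehrman \cite{Fe}
proved qualitative homogenization of related convex viscous systems in random
media. Mitake and Ni \cite{MN} obtained the sharp rate $O(\ep^{1/2})$ for
convex systems without fast switching. Ni \cite{Ni} proved the rate $O(\ep)$
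for fast switching systems of ordinary differential equations, and asked
whether it holds in the setting of \cite{MT}.

\subsection{Main Results}

We begin with the formal asymptotics. For $t\gg\ep$ all components are close
to a solution of $u_t+\ol H(Du)=0$. Here $\ol H(P)$ is the unique constant for
which the cell problem
\[
({\rm E}_P)\qquad H_i(y,P+Dv_i)+(B(y)v)_i=\ol H(P)\quad\text{in }\T^n,
\qquad i=1,\dots,N,
\]
has a solution. For $t$ of order $\ep$ we try
$u^\ep(x,t)\approx Z(x/\ep,t/\ep;f(x))$. Oscillating rates create gradients of
size $1/\ep$ at once, so the Hamiltonians remain in the inner problem:
\[
({\rm I})\qquad
(Z_i)_\tau+H_i^\infty(y,DZ_i)+(B(y)Z)_i=0\ \text{ in }\T^n\times(0,\infty),
\qquad Z(\cdot,0;z)=z\in\R^N .
\]
For constant rates we simply put $Z(y,\tau;z):=e^{-\tau B}z$.

\begin{thm}[Initial Layer and Homogenization]\label{thm:layer}
Under the assumptions above, all components of $Z(\cdot,\tau;z)$ converge
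uniformly, as $\tau\to\infty$, to the same constant $\Lambda(z)$. Let $u$ solve
\[
u_t+\ol H(Du)=0\ \text{ in }\R^n\times(0,\infty),\qquad
u(\cdot,0)=\ol f:=\Lambda(f_1,\dots,f_N).
\]
Fix $T>0$, and define the matched solution and the error by
\[
m_i^\ep(x,t):=u(x,t)+Z_i\Big(\frac x\ep,\frac t\ep;f(x)\Big)-\ol f(x),\qquad
E(\ep):=\max_i\|u_i^\ep-m_i^\ep\|_{L^\infty(\R^n\times[0,T])}.
\]
Then $E(\ep)=O(\ep^{1/3})$.
\end{thm}

If $N=2$ and $c_{12}=c_{21}=1$, then
$m_i^\ep=u+\frac12(f_i-f_j)e^{-2t/\ep}$, and this is \cite[Theorem 1.3]{MT}.
In general $\Lambda$ is nonlinear and depends on the $H_i^\infty$; see
Section~\ref{sub:fail}. The next two theorems say when the estimate can be
improved, and by how much.

\begin{thm}[Rate of Convergence]\label{thm:rate}
Under the same assumptions, $E(\ep)$ satisfies the following bounds as
$\ep\to0$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|ccc}
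&n=1&n=2&n\ge3\\ \hline
\text{nondegenerate switching}&O(\ep^{1/2})&o(\ep^{1/3})&O(\ep^{1/3})\\
\text{general switching}&o(\ep^{1/3})&O(\ep^{1/3})&O(\ep^{1/3})
\end{array}
\]
\end{thm}

\begin{thm}[Optimality]\label{thm:sharp}
Every entry of the table is optimal, in the following sense.
\begin{itemize}
\item[(i)] For an entry $O(\ep^\alpha)$, there are a system and initial data in
that class with $E(\ep)\ge c\,\ep^\alpha$ for some $c>0$ and all small $\ep$.
\item[(ii)] For an entry $o(\ep^{1/3})$ and any function $\varrho$ with
$\varrho(\ep)\to0$ as $\ep\to0$, there are a system and initial data in that
class with $E(\ep_j)\ge\varrho(\ep_j)\ep_j^{1/3}$ along a sequence
$\ep_j\to0$.
\end{itemize}
In the first row one can take $N=2$ and $c_{12}=c_{21}=1$. In the second row
one can take $N=3$, smooth rates, and Hamiltonians independent of $y$.
\end{thm}

Thus the first row gives the optimal form of \cite[Theorem 1.3]{MT} in every
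dimension, under the hypotheses of that theorem. The lower bounds in this row
for $n=1$ and $n\ge3$ also follow from \cite{JSTY} by taking equal
Hamiltonians. We prove them for completeness and claim no priority for them.
The second row describes an effect of the coupling. It shows in particular
that the one-dimensional theorem of \cite{JSTY} is false for general systems.
We do not know whether the first two entries of the second row remain optimal
when $N=2$.

Some condition on the Hamiltonians at infinity, such as (A5), is needed even
for convergence.

\begin{thm}[Failure of Homogenization]\label{thm:fail}
There is a system with $n=1$, $N=2$, smooth positive rates and constant initial
data which satisfies {\rm(A1)--(A4)} and $H_i\ge c_0|p|$, and for which
$\lim_{\ep\to0}u_i^\ep(x,t)$ exists at no point with $t>0$.
\end{thm}

The upper bounds start from the perturbed test functions of \cite{E}. As in
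\cite{CDI,MT}, an approximate corrector is evaluated at the gradient of a
penalization. It is known that correctors which are Lipschitz in $P$ lead to
the exponent $1/2$; see \cite{MTY,QSTY}. On the line we construct such
correctors for nondegenerate switching. To obtain $o(\ep^{1/3})$, we replace
the quadratic penalization by a convex function adapted to the discontinuities
of the correctors. In the plane we first locate these discontinuities by
cutting and gluing supersolutions. This uses the fact, basic in Aubry--Mather
theory \cite{Ba}, that loops with independent homology classes on $\T^2$
intersect. For a system the regions to be glued overlap, because different
components select different supersolutions. Nondegenerate switching yields a
strict inequality on the overlap, which absorbs the error made in gluing.

Section~\ref{sec:cell} treats the cell problem. Theorem~\ref{thm:layer} is
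proved in Section~\ref{sec:layer}, and Theorem~\ref{thm:rate} in
Section~\ref{sec:low}. Section~\ref{sec:ex} contains the examples which prove
Theorems~\ref{thm:sharp} and~\ref{thm:fail}.

\medskip
\noindent{\bf Notations.}
We use the maximum norm on $\R^N$. Inequalities and infima of $\R^N$-valued
functions are taken componentwise, and a scalar is identified with the vector
having all components equal to it. For $v\in C(\T^n;\R^N)$, the numbers
$\max v$ and $\min v$ are taken over both $y$ and $i$, and
$\osc v:=\max v-\min v$. We put $b_0:=\max_{i,y}\sum_{j\ne i}c_{ij}(y)$ and
\[
R:=\max_i\Lip f_i,\qquad M:=\max_{i,\,y,\,|p|\le R}|H_i(y,p)|,\qquad
R_0:=R+M+1 .
\]
The solution operators of $({\rm C}_1)$ and of the effective equation are $S_t$
and $\ol S_t$. We denote by $\cS(P,\lam)$ the set of $w\in C(\T^n;\R^N)$ with
\[
H_i(y,P+Dw_i)+(B(y)w)_i\ge\lam\quad\text{in }\T^n,\qquad i=1,\dots,N,
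\]
in the viscosity sense. By (A3), $\cS(Q,\lam)\subset\cS(P,\lam-K|P-Q|)$.

\section{Cell problems}\label{sec:cell}

We use the following standard facts about viscosity solutions; see
\cite{EL,IK} for the theory of monotone systems.
\begin{itemize}
\item[(F1)] For Lipschitz data, $({\rm C}_\ep)$ has a unique locally Lipschitz
solution. Comparison holds in the cones $\{|x-x_0|\le K(t_0-t)\}$ between a
continuous subsolution and a continuous supersolution, one of which is locally
Lipschitz.
\item[(F2)] If $g$ is Lipschitz and $Bg$ is bounded, then $|S_tg-g|\le Ct$, and
$\Lip S_tg\le C$ for $t\le1$. For a given system, $C$ depends only on bounds
for $\Lip g$ and $\|Bg\|_\infty$.
\item[(F3)] The infimum of an equi-Lipschitz family in $\cS(P,\lam)$ which is
bounded below belongs to $\cS(P,\lam)$.
\item[(F4)] Let $w$ be a continuous supersolution and $\varphi\in C^1$. If
$w_i-\varphi+\kappa|\cdot-X_0|$ has a local minimum at $X_0$, then the $i$-th
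inequality holds at $X_0$ with the derivative of $\varphi$ replaced by some
vector within distance $\kappa$ of it. The analogue holds for subsolutions.
\end{itemize}
For (F4), replace $\kappa|X-X_0|$ by $\kappa(|X-X_0|^2+\alpha)^{1/2}+|X-X_0|^2$
and let $\alpha\to0$.

When $B$ is constant, (A4) and the Perron--Frobenius theorem give a probability
vector $\mu$ with positive entries, and $\nu>0$, such that
\begin{equation}\label{PF}
\mu\cdot Bz=0,\qquad \osc z\le C|Bz|,\qquad
|e^{-\tau B}z-\mu\cdot z|\le Ce^{-\nu\tau}\osc z .
\end{equation}
For variable rates the next lemma takes the place of \eqref{PF}.

\begin{lem}[Decay of Oscillation]\label{lem:osc}
There are $\tau_0,\theta_0>0$ such that every periodic Lipschitz subsolution of
$(Z_i)_\tau+c_0|DZ_i|+(B(y)Z)_i=0$ satisfies
\[
\max Z(\cdot,\tau_0)\le\max Z(\cdot,0)-\theta_0\osc Z(\cdot,0).
\]
\end{lem}

\begin{proof}
The functions $X_i:=e^{b_0\tau}(\max Z(\cdot,0)-Z_i)$ are nonnegative by
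comparison, and
\[
(X_i)_\tau\ge c_0|DX_i|+\sum_{j\ne i}c_{ij}(y)X_j\quad\text{a.e.}
\]
So $X_i$ is nondecreasing along straight lines of speed at most $c_0$, and
$X_i(y,\tau+1)\ge c_{ij}(y)X_j(y,\tau)$. With $\tau_1:=\sqrt n/c_0$ this gives
\[
\min_yX_i(y,\tau+\tau_1)\ge\max_yX_i(y,\tau),\qquad
\max_yX_i(y,\tau+1)\ge\|c_{ij}\|_\infty\min_yX_j(y,\tau).
\]
For some $j$ we have $\max_yX_j(y,0)=\osc Z(\cdot,0)$. By (A4), every $i$ is
joined to $j$ by a path of at most $N-1$ edges. The claim follows with
$\tau_0=N(1+\tau_1)$.
\end{proof}

For $\del>0$, let $v^{\del,P}$ be the periodic Lipschitz solution of
\begin{equation}\label{disc}
\del v_i+H_i(y,P+Dv_i)+(B(y)v)_i=0\quad\text{in }\T^n .
\end{equation}
Comparison gives
\begin{equation}\label{disc2}
\del|v^{\del,P}|\le\max_{i,y}|H_i(y,P)|,\qquad
\del|v^{\del,P}-v^{\del,Q}|\le K|P-Q| .
\end{equation}

\begin{prop}[Cell Problems]\label{prop:cell}
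For each $P$, problem $({\rm E}_P)$ has a solution $v^P$ for a unique constant
$\ol H(P)$. The function $\ol H$ is $K$-Lipschitz, and $|\ol H(P)|\le M$ for
$|P|\le R$. The correctors can be chosen so that
\begin{equation}\label{C0}
\|v^P\|_\infty+\Lip v^P\le C_0\qquad\text{for }|P|\le R_0 .
\end{equation}
If there is a periodic supersolution (subsolution) with right-hand side $\lam$,
then $\ol H(P)\ge\lam$ (respectively $\ol H(P)\le\lam$).
\end{prop}

\begin{proof}
Let $v=v^{\del,P}$, with $P$ in a bounded set. We claim that $\osc v$ and
$\Lip v$ are bounded independently of $\del$. If $B$ is constant, then
$\sum_i\mu_iH_i(y,P+Dv_i)\le C$ a.e. This bounds $Dv$ by (A1), then $Bv$ by
\eqref{disc}, and then $\osc v$ by \eqref{PF}. Otherwise, (A5) gives
$H_i\ge\frac12c_0|p|-C$. Lemma~\ref{lem:osc}, with $c_0/2$ in place of $c_0$,
applies to $v-C\tau$ and gives $\theta_0\osc v\le C\tau_0$. The equation then
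bounds $Dv$.

Along a sequence $\del\to0$, the functions $v-v_1(0)$ converge to a corrector
and $-\del v$ converges to a constant $\ol H(P)$. If $w\in\cS(P,\lam)$, then
$w+\|w\|_\infty-\lam/\del$ is a supersolution of \eqref{disc}, so
$\ol H(P)\ge\lam$. Subsolutions are treated in the same way, and uniqueness of
the constant follows. The bounds on $\ol H$ come from \eqref{disc2}.
\end{proof}

\section{Initial layers and rate of convergence}\label{sec:layer}

\subsection{Inner solutions and matched solutions}

\begin{lem}\label{lem:inner}
There are a $1$-Lipschitz function $\Lambda:\R^N\to\R$ and $C,\nu>0$ such that
\begin{gather*}
|Z(y,\tau;z)-\Lambda(z)|\le Ce^{-\nu\tau}\osc z,\qquad
|D_yZ(y,\tau;z)|\le C\osc z,\\
|Z(y,\tau;z)-Z(y,\tau;z')|\le|z-z'| .
\end{gather*}
\end{lem}

\begin{proof}
For constant rates, $e^{-\tau B}$ is a stochastic matrix and \eqref{PF}
applies with $\Lambda(z)=\mu\cdot z$. Otherwise, $H_i^\infty$ is the locally
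uniform limit of $\ep H_i(y,p/\ep)$, so it is continuous and satisfies
(A1)--(A3). Constants solve (I). Hence $\min Z(\cdot,\tau)$ is nondecreasing
and $\max Z(\cdot,\tau)$ is nonincreasing, and by Lemma~\ref{lem:osc} their
difference decays exponentially. Call their common limit $\Lambda(z)$.
Comparison gives the last inequality and $|Z_\tau|\le C\osc z$. The equation
then bounds $c_0|DZ_i|$ by $C\osc z$.
\end{proof}

\begin{prop}[Initial Layer]\label{prop:layer}
Let $\tilde u^\ep$ solve $({\rm C}_\ep)$ with all initial data equal to
$\ol f$. Then, for $0<\ep<\frac12$,
\[
|(u^\ep-m^\ep)-(\tilde u^\ep-u)|\le C\ep^{1/2}
\quad\text{on }\R^n\times[0,\infty).
\]
\end{prop}

\begin{proof}
Put $Z^\ep(x,t):=Z(x/\ep,t/\ep;f(x))$. We have to estimate
$u^\ep-\tilde u^\ep-(Z^\ep-\ol f)$.

Let $B$ be constant. By approximation we may assume $f\in C^1$. The function
$\ell:=Z^\ep-\ol f$ satisfies $\ell_t+B\ell/\ep=0$ and
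$|D\ell|\le Ce^{-\nu t/\ep}$. By (A3), the functions
$\tilde u^\ep+\ell\pm CK\int_0^te^{-\nu s/\ep}ds$ are a supersolution and a
subsolution with initial value $f$. This gives the bound $C\ep$.

Now assume (A5). Let $\varphi$ touch $Z^\ep_i$ from below at $(x_0,t_0)$. By
Lemma~\ref{lem:inner}, $|D\varphi(x_0,t_0)|\le C/\ep$, and
\[
Z_i(x/\ep,t/\ep;f(x_0))-\varphi(x,t)+R|x-x_0|
\]
has a local minimum at $(x_0,t_0)$. By (F4) and the homogeneity of
$H_i^\infty$,
\[
\varphi_t+H_i^\infty(x_0/\ep,D\varphi)+\ep^{-1}(B(x_0/\ep)Z^\ep)_i\ge-2KR
\quad\text{at }(x_0,t_0).
\]
Replacing $H_i^\infty$ by $H_i$ costs at most $C\ep^{-\gamma}$. The same
argument applies to test functions touching from above. Therefore
$|u^\ep-Z^\ep|\le C\ep^{-\gamma}t$. Also $|\tilde u^\ep-\ol f|\le Mt$. This
gives the bound $C\ep^{1-\gamma}|\log\ep|$ up to the time
$t_\ep:=\nu^{-1}\ep|\log\ep|$. For $t\ge t_\ep$ we have
$|Z^\ep-\ol f|\le C\ep$, and comparison from time $t_\ep$ gives
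$|u^\ep-\tilde u^\ep|\le C\ep^{1-\gamma}|\log\ep|$. Since $\gamma<\frac12$,
the result follows.
\end{proof}

Define
\[
\cE(t):=\sup\big\{\|S_tg-\ol S_tg\|_\infty:\ g:\R^n\to\R,\ \Lip g\le R\big\}
\le2Mt .
\]
Since $\Lip\ol f\le R$, scaling and Proposition~\ref{prop:layer} give
\begin{equation}\label{reduce}
E(\ep)\le C\ep^{1/2}+\ep\sup_{t\le T/\ep}\cE(t).
\end{equation}
It remains to study the growth of $\cE$.

We shall only bound $S_tg-\ol S_tg$ from above. The bound from below follows
by applying the same arguments to the Hamiltonians $-H_i(y,-p)$, whose
solutions and correctors are $-S_t(-g)$ and $-v^{-P}$. This is legitimate
because from now on coercivity enters only through (F1), (F2) and the
properties of \eqref{disc} and $({\rm E}_P)$ established above. All of these
are preserved by the change of sign.

\subsection{Rate of convergence from approximate correctors}

Write $\zeta=(P,\lam)\in\R^{n+1}$ and
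\[
\Gamma:=\{\zeta:\ |\zeta|\le R_0,\ \lam\le\ol H(P)\}.
\]
We call $\Psi(\zeta)=|\zeta|^2+\psi(\zeta)$ \emph{admissible} if
$\psi\in C^{1,1}(\R^{n+1})$, $\psi(0)=0$, $|D\psi|\le1$, and $D^2\psi\ge-I$
a.e. In that case
\[
d_\Psi(\zeta,\zeta'):=|D\Psi(\zeta)-D\Psi(\zeta')|\ge|\zeta-\zeta'| .
\]
The Legendre transform $\Psi^*$ is $C^1$ and superlinear, with
$D\Psi^*=(D\Psi)^{-1}$, and
\begin{equation}\label{leg}
\Psi^*(0)\le1,\qquad\Psi^*(X)\ge R_0|X|-R_0^2-R_0 .
\end{equation}

\begin{prop}\label{prop:comp}
Let $\Psi$ be admissible, $L>0$ and $e\ge0$. Suppose that
$W\in C(\T^n\times\Gamma;\R^N)$ satisfies, for all
$\zeta=(P,\lam),\ \zeta'\in\Gamma$,
\begin{equation}\label{W}
W(\cdot,\zeta)\in\cS(P,\lam-e),\qquad
\|W(\cdot,\zeta)-W(\cdot,\zeta')\|_\infty\le L\,d_\Psi(\zeta,\zeta').
\end{equation}
Then, for all scalar $g$ with $\Lip g\le R$ and all $t>0$,
\[
S_tg-\ol S_tg\le2\|W\|_\infty+et+C\sqrt{Lt},
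\]
where $C$ depends only on $K$ and $R_0$.
\end{prop}

\begin{proof}
Extend $W$ to all $\zeta\in\R^{n+1}$ as the minimum of $\|W\|_\infty$ and
$\inf_{\zeta'\in\Gamma}[W(y,\zeta')+Ld_\Psi(\zeta,\zeta')]$. This preserves
continuity, the sup norm, and the second condition in \eqref{W}. Thus
$X\mapsto W(y,D\Psi^*(X))$ is $L$-Lipschitz.

Let $\beta\ge3KL$ and $\kappa:=L/\beta$. Put
\[
\hat u(y,t):=2K\kappa t+
\begin{cases}\ol S_tg(y),&t\ge0,\\ g(y)+Mt,&t<0.\end{cases}
\]
A test function touching $\hat u$ from below at a time $t\le0$ has time
derivative at least $M+2K\kappa$ and gradient of length at most $R$. Hence
$\hat u_t+\ol H(D\hat u)\ge2K\kappa$ in all of $\R^{n+1}$. Also
$\Lip\hat u+\kappa\le R_0$. Define the continuous functions
\[
U_i(y,t):=\min_{(y',t')\in\R^{n+1}}
\Big\{\hat u(y',t')+\beta\Psi^*(X)+W_i\big(y,D\Psi^*(X)\big)\Big\},\qquad
X:=\frac{(y-y',\,t'-t)}\beta .
\]
By \eqref{leg},
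\begin{equation}\label{close}
|U-\hat u|\le\|W\|_\infty+C\beta .
\end{equation}

Let $\varphi$ touch $U_i$ from below at $(y_0,t_0)$. Take a minimizer
$(y_0',t_0')$, let $X_0$ be the corresponding value of $X$, and put
$\zeta=(P,\lam):=D\Psi^*(X_0)$.

First fix $(y,t)=(y_0,t_0)$. The function
$\hat u(y',t')+\beta\Psi^*(X)+\kappa|(y',t')-(y_0',t_0')|$ is minimal at
$(y_0',t_0')$. Hence $|\zeta|\le R_0$, and by (F4),
\[
-\lam+\ol H(P)\ge2K\kappa-(K+1)\kappa\ge0 .
\]
Thus $\zeta\in\Gamma$.

Next fix $(y',t')=(y_0',t_0')$. The function
\[
W_i(y,\zeta)+\beta\Psi^*(X)-\varphi(y,t)+\kappa|(y,t)-(y_0,t_0)|
\]
has a local minimum at $(y_0,t_0)$. Varying $t$ gives
$\varphi_t\ge-\lam-\kappa$. Varying $y$, and using \eqref{W} and (F4), gives
\[
H_i(y_0,D\varphi)+(B(y_0)W(y_0,\zeta))_i\ge\lam-e-K\kappa .
\]
Finally, $(y_0',t_0')$ is a competitor in the definition of $U_j(y_0,t_0)$, so
$(U_i-U_j)(y_0,t_0)\ge(W_i-W_j)(y_0,\zeta)$ for every $j$. Altogether,
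\[
\varphi_t+H_i(y_0,D\varphi)+(B(y_0)U)_i\ge-e-2K\kappa\quad\text{at }(y_0,t_0).
\]
So $U+(e+2K\kappa)t$ is a supersolution of $({\rm C}_1)$. Comparison and
\eqref{close} yield
\[
S_tg-\ol S_tg\le2\|W\|_\infty+C\beta+(e+4KL/\beta)t .
\]
If $t\ge9K^2L$, take $\beta=\sqrt{Lt}$. Otherwise use the trivial bound
$2Mt\le6KM\sqrt{Lt}$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:layer}}]
Take $\Psi=|\zeta|^2$ and
$W(\cdot,\zeta):=\inf_{|Q|\le R_0}[v^Q+L|P-Q|]$. By \eqref{C0}, $|W|\le C_0$,
and only those $Q$ with $|P-Q|\le2C_0/L$ matter. By (F3), condition \eqref{W}
holds with $e=4KC_0/L$. The choice $L=t^{1/3}$ gives
$\cE(t)\le C(1+t^{2/3})$. Now apply Lemma~\ref{lem:inner} and \eqref{reduce}.
\end{proof}

\section{Improved rates in dimensions one and two}\label{sec:low}

\subsection{Lipschitz correctors on the line}

\begin{prop}\label{prop:1d}
Let $n=1$ and let the switching be nondegenerate. Then the correctors in
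\eqref{C0} can be chosen so that $\|v^P-v^Q\|_\infty\le C|P-Q|$. Consequently
$\cE(t)\le C(1+t^{1/2})$.
\end{prop}

\begin{proof}
Let $\Delta:=P-Q>0$, $d:=v^{\del,P}-v^{\del,Q}$ and
$z_i(y):=d_i(y)+\Delta y$. We show that
\begin{equation}\label{oscd}
\osc d\le C\Delta,\qquad\text{with $C$ independent of $\del$.}
\end{equation}
Doubling variables in the $i$-th equation of \eqref{disc}, and using
\eqref{disc2}, we find
\begin{align}
\del d_i+(Bd)_i&\le0&&\text{at local maxima of }z_i,\label{mp1}\\
(Bd)_i&\le2K\Delta&&\text{at local maxima of }d_i.\label{mp2}
\end{align}
At local minima the corresponding inequalities are $\del d_i+(Bd)_i\ge0$ and
$(Bd)_i\ge-2K\Delta$.

\emph{Constant rates.} The maximum of $z_i(y_1)-z_i(y_2)$ over all $i$ and all
$y_1\le y_2$ is attained. Suppose it is positive. Then $y_1<y_2$, the point
$y_1$ is a local maximum of $z_i$, and $y_2$ is a local minimum. The vector
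$\xi:=d(y_1)-d(y_2)$ has $\xi_i=\max_j\xi_j>0$, so $\del\xi_i+(B\xi)_i>0$. This
contradicts \eqref{mp1} and its analogue. Hence every $z_i$ is nondecreasing,
and every periodic function $d_i$ has oscillation at most $\Delta$. Together
with \eqref{mp2} and its analogue, this gives $|Bd|\le C\Delta$ everywhere. Now
\eqref{PF} implies \eqref{oscd}.

\emph{Positive rates.} If $|d|\le\Delta$, there is nothing to prove. Suppose
$\max d>\Delta$; the case $\min d<-\Delta$ is symmetric. Put
$\ol d:=\max_id_i$ and $\ol z:=\max_iz_i$, and let $\ol d(y_0)=\max d$. We claim
that
\begin{equation}\label{dbar}
\ol d\ge\max d-\Delta\quad\text{everywhere}.
\end{equation}
If this fails at $y_1\in(y_0,y_0+1)$, then $\ol z(y_0)$ exceeds both
$\ol z(y_0-1)$ and $\ol z(y_1)$. So $\ol z$ attains its maximum over
$[y_0-1,y_1]$ at an interior point, where $\ol d\ge\max d-\Delta>0$. For an
index $i$ with $d_i=\ol d$ at that point we have $(Bd)_i\ge0$, contradicting
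\eqref{mp1}. This proves \eqref{dbar}.

Now let $d_i(y_2)=\min d$. The analogue of \eqref{mp2} reads
$\sum_{j\ne i}c_{ij}(y_2)(d_j-d_i)(y_2)\le2K\Delta$. All rates are positive, so
$\ol d(y_2)\le\min d+C\Delta$. With \eqref{dbar}, this gives \eqref{oscd}.

Thus the functions $v^{\del,P}(y)-v_1^{\del,P}(0)$ are equi-Lipschitz in
$(y,P)\in\T\times[-R_0,R_0]$. A subsequential limit as $\del\to0$ is the
required family of correctors. Apply Proposition~\ref{prop:comp} with
$W(\cdot,\zeta)=v^P$, $\Psi=|\zeta|^2$ and $e=0$.
\end{proof}

The rest of this section proves the following result.

\begin{prop}\label{prop:o}
Suppose that $n=1$, or that $n=2$ and the switching is nondegenerate. Then
$\cE(t)=o(t^{2/3})$ as $t\to\infty$.
\end{prop}

\subsection{Gluing supersolutions}

We write $k^\perp$ for the rotation of $k\in\R^2$ by a right angle. A compact
set $X\subset\T^2$ is called \emph{thin} if there are a unit vector $k$ and a
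function $\chi\in C^\infty(\T^2)$ with $D\chi=k^\perp$ on a neighborhood of
$X$. The empty set is thin, compact subsets of thin sets are thin, and $\T^2$
is not thin.

\begin{lem}\label{lem:thin}
Of two disjoint compact subsets of $\T^2$, at least one is thin.
\end{lem}

\begin{proof}
Take disjoint open neighborhoods of the two sets. Loops with linearly
independent homology classes intersect. Hence, in one of the neighborhoods, the
classes of all loops lie on a single line $\R k$. There the closed form
$k^\perp\cdot dy$ has zero periods, and so has a primitive. Multiply this
primitive by a cutoff function.
\end{proof}

The next lemma produces a supersolution close to one of finitely many fixed
shapes. Its point is that the shape can be selected, locally in $P$, by
conditions which each involve only $\lam$ and one scalar $P\cdot k$.

\begin{lem}[Gluing]\label{lem:glue}
In the setting of Proposition~{\rm\ref{prop:o}}, there is $C_1>0$ with the
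following property. For every $\eta\in(0,1)$ there are a finite partition
$\{F_a\}_{a\in\cA}$ of $\{|P|\le R_0\}$, a finite nonempty set $\cK$ of unit
vectors, a number $r\in(0,1)$, and functions $V^A\in C(\T^n;\R^N)$ for
$\emptyset\ne A\subset\cA$, such that the following holds. Suppose that
$|\lam|\le R_0+1$ and
\begin{itemize}
\item[(a)] $P\in F_a$ for some $a\in A$, and $\lam\le\ol H(P)$;
\item[(b)] for all $b\in A$ and $k\in\cK$ there is $Q\in F_b$ with
$|Q-P|\le r$ and $\ol H(Q)-K|(Q-P)\cdot k|\ge\lam$.
\end{itemize}
Then there is $w\in\cS(P,\lam)$ with $\|w-V^A\|_\infty\le C_1\eta$ and
$\|w\|_\infty+\Lip w\le C_1$.
\end{lem}

\begin{proof}
By \eqref{C0} and the Arzel\`a--Ascoli theorem, there are a finite partition
$\{F_a\}$ and continuous functions $V^a$ with $|V^a|\le C_0$ and
$\|v^P-V^a\|_\infty\le\eta$ for $P\in F_a$.

If $n=1$, take $\cK=\{1\}$, any $r$, and $V^A:=V^b$ for one fixed $b\in A$.
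Then $w=v^Q$, with $Q$ given by (b), has the required properties. From now on
let $n=2$.

\smallskip
\emph{Step 1: thresholds.} For $a,b\in\cA$ define
\[
X_{ab}(h):=\{y:\ V_i^a(y)-V_i^b(y)\ge h\ \text{ for all }i\},\qquad
h_{ab}:=\inf\{h:\ X_{ab}(h)\text{ is thin}\}.
\]
Then $|h_{ab}|\le2C_0$. If $h+h'>0$, the sets $X_{ab}(h)$ and $X_{ba}(h')$ are
disjoint. So Lemma~\ref{lem:thin} gives
\begin{equation}\label{anti}
h_{ab}+h_{ba}\le0 .
\end{equation}
The set $X_{ab}:=X_{ab}(h_{ab}+\eta)$ is thin. Fix $k_{ab}$, $\chi_{ab}$ and an
open set $O_{ab}\supset X_{ab}$ on which $D\chi_{ab}=k_{ab}^\perp$. Let
$\cK:=\{k_{ab}:a,b\in\cA\}$.

\smallskip
\emph{Step 2: the shapes.} We define $V^A$, bounded independently of $\eta$,
with the following property. For each $a\in A$ there is a finite list of pairs
$(b_l,d_l)\in A\times\R$ such that
\begin{equation}\label{list1}
\big\|\min_l(V^{b_l}+d_l)-V^A\big\|_\infty\le28\eta,
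\end{equation}
and such that, for every $l$,
\begin{equation}\label{list2}
b_l=a,\qquad\text{or}\qquad
d_l-d_{l'}\ge h_{b_{l'}b_l}+7\eta\ \text{ for some }l' .
\end{equation}

Suppose first that $h_{b_1b_2}+h_{b_2b_3}+h_{b_3b_1}\le-21\eta$ for some
$b_1,b_2,b_3\in A$, not necessarily distinct. Put
\[
d_1:=0,\qquad d_2:=h_{b_1b_2}+7\eta,\qquad d_3:=d_2+h_{b_2b_3}+7\eta,\qquad
V^A:=\min_{l\le3}(V^{b_l}+d_l).
\]
The second alternative in \eqref{list2} holds for each $l$, with $l'=l-1$
modulo $3$. So this list serves for every $a$.

If there is no such triple, fix $o\in A$. By \eqref{anti}, for all $a,b\in A$,
\[
h_{ab}\le-h_{ba}\le h_{ao}+h_{ob}+21\eta\le h_{ob}-h_{oa}+21\eta .
\]
Put $V^A:=\min_{b\in A}(V^b+h_{ob})$. Given $a$, use the list consisting of
$(a,h_{oa}-28\eta)$ and the pairs $(b,h_{ob})$ with $b\in A\setminus\{a\}$.

\smallskip
\emph{Step 3: choice of $r$.} Fix $\tau\in(0,\eta)$ such that
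$2(C_0+1)K\tau\le\eta$ and each $O_{ab}$ contains the closed
$K\tau$-neighborhood of $X_{ab}$. Let $z^j(t)\in\R^N$ solve
\[
\dot z_i=-b_0z_i+\sum_{l\ne i}\big(\min_yc_{il}(y)\big)z_l,\qquad z(0)=e_j,
\]
where $e_j$ is the $j$-th coordinate vector. Then $z^j\ge0$, and
$\dot z^j+B(y)z^j\le0$ for all $y$. Because the switching is nondegenerate, the
matrix $(\min_yc_{il})$ is irreducible. Therefore
$\omega:=\min_{i,j}z_i^j(\tau)>0$. Let
$G:=1+\max_{a,b}(\|\chi_{ab}\|_\infty+\|D\chi_{ab}\|_\infty)$, and choose $r$ so
that
\begin{equation}\label{r}
Gr\le\eta,\qquad KGr\tau\le\eta\omega .
\end{equation}

\smallskip
\emph{Step 4: the pieces.} Let $P,\lam,a$ be as in (a) and (b), and take the
list for $a$. If $b_l=a$, put $w^l:=v^P\in\cS(P,\lam)$. Otherwise take $l'$
from \eqref{list2}. Let $X,O,k,\chi$ be the objects of Step 1 for the pair
$(b_{l'},b_l)$, and let $Q\in F_{b_l}$ be given by (b) for this $k$. Put
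\[
w^l:=v^Q+\big((Q-P)\cdot k^\perp\big)\chi .
\]
We have $Bw^l=Bv^Q$, and in $O$ we have
$P+Dw_i^l=Q+Dv_i^Q-((Q-P)\cdot k)k$. Hence $w^l$ satisfies the inequalities
defining $\cS(P,\lam)$ in $O$. On the whole torus, $w^l\in\cS(P,\lam-KGr)$. For
every $l$,
\begin{equation}\label{wl}
\|w^l-V^{b_l}\|_\infty\le2\eta,\qquad\Lip w^l\le C_0+1 .
\end{equation}

Set $Y^l:=P\cdot y+w^l+d_l$ and $Y:=\min_lY^l$. We claim that
\begin{equation}\label{step}
S_\tau Y\le Y-\lam\tau .
\end{equation}
Fix $y$ and $l$. We must show $S_\tau Y(y)\le Y^l(y)-\lam\tau$. If $b_l=a$, or
if $y\in X$, then $Y^l-\lam t$ is a supersolution near the cone with vertex
$(y,\tau)$, and (F1) applies.

In the remaining case $y\notin X$, so there is $j$ with
$V_j^{b_{l'}}(y)-V_j^{b_l}(y)<h_{b_{l'}b_l}+\eta$. By \eqref{list2} and
\eqref{wl}, $Y_j^{l'}(y)\le Y_j^l(y)-2\eta$. By the choice of $\tau$, it
follows that $Y\le Y^l-\eta e_j$ on the closed ball of radius $K\tau$ about $y$.
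The function $Y^l-(\lam-KGr)t-\eta z^j(t)$ is a supersolution of
$({\rm C}_1)$. So (F1) and \eqref{r} give
\[
S_\tau Y(y)\le Y^l(y)-\lam\tau+KGr\tau-\eta\omega\le Y^l(y)-\lam\tau .
\]
This proves \eqref{step}.

\smallskip
\emph{Step 5: a stationary supersolution.} Define the periodic function
\[
w(y):=\min_{0\le t\le\tau}\big(S_tY(y)+\lam t\big)-P\cdot y .
\]
The required bounds on $w$ follow from (F2), \eqref{list1}, \eqref{wl} and
$\tau<\eta$, with $C_1$ independent of $\eta$. Let $\varphi$ touch $w_i$ from
below at $y_0$. By \eqref{step}, the minimum defining $w_i(y_0)$ is attained at
some $t_0\in(0,\tau]$. Then $\varphi(y)+P\cdot y-\lam t$ touches $(S_tY)_i$
from below at $(y_0,t_0)$, relative to $\{t\le\tau\}$. The viscosity inequality
remains valid at the final time, so
\[
H_i(y_0,P+D\varphi(y_0))+(B(y_0)S_{t_0}Y(y_0))_i\ge\lam .
\]
At $y_0$ we have $w_i-w_j\ge(S_{t_0}Y)_i-(S_{t_0}Y)_j$ for every $j$. Hence
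$w\in\cS(P,\lam)$.
\end{proof}

\subsection{An adapted penalization}

For $\rho>0$ put $T_\rho(s):=\min\{\max\{s,0\},\rho\}$.

\begin{lem}\label{lem:psi}
Let $k_1,\dots,k_J\in\R^n$ be unit vectors, let $g_1,\dots,g_J:\R\to\R$ be
$K$-Lipschitz, and let $\eta>0$. There are an admissible $\Psi$ and $\rho_0>0$
such that, for $0<\rho\le\rho_0$, the functions
$\sigma_j(\zeta):=T_\rho(\lam-g_j(P\cdot k_j))$ satisfy
\[
|\sigma_j(\zeta)-\sigma_j(\zeta')|\le\eta\,d_\Psi(\zeta,\zeta')
\qquad\text{for }|\zeta|,|\zeta'|\le R_0 .
\]
\end{lem}

\begin{proof}
\emph{Step 1.} Let $g$ be $K$-Lipschitz, $\mathbf n(s):=(-g'(s),1)$ and
$\vartheta\in(0,\frac14)$. We construct $\psi\in C^{1,1}(\R^2)$ and $\rho_0>0$
with $|D\psi|\le C\vartheta$ and
\begin{equation}\label{hess}
D^2\psi(s,\lam)\ge
\mathbf 1_{\{|s|\le R_0,\ |\lam-g(s)|\le\rho_0\}}\,
\mathbf n\otimes\mathbf n-C\vartheta I\quad\text{a.e.},
\end{equation}
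where $C$ depends only on $K$ and $R_0$.

Choose $F\in C_c^\infty(\R)$ with $F''=2$ on $[-2,2]$ and $F''\ge-\vartheta$.
For this it suffices to take $F''$ even, compactly supported and of integral
zero, with its negative part spread over a long interval. Choose
$\xi\in C_c^\infty((0,1);[0,1])$ equal to $1$ on $[\vartheta,1-\vartheta]$. Let
$\alpha\in(0,1)$ be small, depending on $F$, $\xi$, $K$ and $\vartheta$.

Divide $[-R_0,R_0]$ into intervals of equal length $h<1$. Let $\ell$ be the
piecewise affine interpolant of $g$. Then $\ell'\to g'$ in $L^2$ as $h\to0$.
Call an interval \emph{good} if the integral of $|g'-\ell'|$ over it is at most
$\alpha h$. On a good interval, $|g-\ell|\le\alpha h$. Take $h$ so small that
$\|g'-\ell'\|_{L^2}^2\le\vartheta$ and the intervals which are not good have
total length at most $\vartheta$. For $s$ in a good interval $[s_0,s_0+h]$, put
\[
\psi_0(s,\lam):=(\alpha h)^2\,\xi\Big(\frac{s-s_0}h\Big)
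F\Big(\frac{\lam-\ell(s)}{\alpha h}\Big),
\]
and put $\psi_0:=0$ elsewhere. This function is smooth. With
$\mathbf m:=(-\ell',1)$,
\[
D\psi_0=O(\alpha),\qquad
D^2\psi_0=\xi F''\,\mathbf m\otimes\mathbf m+O(\alpha),
\]
where the error terms do not depend on $h$. We choose $\alpha$ so that they are
at most $\vartheta$. In particular $D^2\psi_0\ge-C\vartheta I$.

Let $E_0$ be the union of the closed intervals which are not good and of the
two closed end pieces, of length $\vartheta h$, of every good interval. It is
compact, and $|E_0|\le C\vartheta$. Since $g$ is Lipschitz, $g(E_0)$ has an
open neighborhood $O$ with $|O|\le C\vartheta$. Take $\rho_0\le\alpha h$ with
$\rho_0<\dist(g(E_0),\R\setminus O)$. Let $\psi_1(s)$ and $\psi_2(\lam)$ vanish
at $0$ together with their first derivatives, and satisfy
\[
\psi_1''=2|g'-\ell'|^2\mathbf 1_{[-R_0,R_0]}+2K^2\mathbf 1_{E_0},\qquad
\psi_2''=2\cdot\mathbf 1_O .
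\]
Then $\psi:=\psi_0+\psi_1+\psi_2$ satisfies $|D\psi|\le C\vartheta$ and
$D^2\psi\ge-C\vartheta I$.

Let $|s|\le R_0$ and $|\lam-g(s)|\le\rho_0$. If $s\in E_0$, then $\lam\in O$
and $\mathbf n\otimes\mathbf n\le\operatorname{diag}(2K^2,2)$. If
$s\notin E_0$, then $\xi F''=2$ and
$\mathbf n\otimes\mathbf n\le2\,\mathbf m\otimes\mathbf m
+\operatorname{diag}(2|g'-\ell'|^2,0)$. In both cases \eqref{hess} follows.

\smallskip
\emph{Step 2.} Apply Step 1 to each $g_j$, with $CJ\vartheta\le\eta^2$. This
gives functions $\psi^j$ and a common $\rho_0$. The function
\[
\Psi(\zeta):=|\zeta|^2+\eta^{-2}\sum_{j=1}^J
\big(\psi^j(P\cdot k_j,\lam)-\psi^j(0,0)\big)
\]
is admissible. For each $j$ and each $\rho\le\rho_0$, we have
$D^2\Psi\ge I+\eta^{-2}D\sigma_j\otimes D\sigma_j$ a.e.\ in
$\{|\zeta|\le R_0\}$. Integrating along the segment from $\zeta'$ to $\zeta$
and using Jensen's inequality, we get
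\[
d_\Psi(\zeta,\zeta')\,|\zeta-\zeta'|
\ge|\zeta-\zeta'|^2+\eta^{-2}|\sigma_j(\zeta)-\sigma_j(\zeta')|^2
\ge2\eta^{-1}|\zeta-\zeta'|\,|\sigma_j(\zeta)-\sigma_j(\zeta')| .
\]
This holds for almost every pair of points by Fubini's theorem, and hence for
every pair by continuity.
\end{proof}

\subsection{Construction of the approximate correctors}

\begin{proof}[Proof of Proposition {\rm\ref{prop:o}}]
Fix $\eta\in(0,1)$ and apply Lemma~\ref{lem:glue}. In this proof, $C$ does not
depend on $\eta$, $\del$ or $t$. Cover $\{|P|\le R_0\}$ by finitely many balls
$\{|P-P_\ell|<r/4\}$. Put
\[
F_{\ell b}:=F_b\cap\{|P-P_\ell|<r/2\},\qquad
\cA_\ell:=\{b:F_{\ell b}\ne\emptyset\}.
\]
For $b\in\cA_\ell$ and $k\in\cK$, define the $K$-Lipschitz function
\[
g_{\ell bk}(s):=\sup_{Q\in F_{\ell b}}\big(\ol H(Q)-K|Q\cdot k-s|\big).
\]
Apply Lemma~\ref{lem:psi} to this finite family to obtain $\Psi$ and $\rho_0$.
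Let $0<\del\le\min\{r,\rho_0\}$ and $\rho:=\eta\del$. The functions
\[
\theta_{\ell b}(\zeta):=\rho^{-1}\max_{k\in\cK}
T_\rho\big(\lam-g_{\ell bk}(P\cdot k)\big)\in[0,1]
\]
are $\del^{-1}$-Lipschitz on $\Gamma$ with respect to $d_\Psi$. Taking $Q=P$
shows that
\begin{equation}\label{own}
\theta_{\ell a}(\zeta)=0\qquad\text{if }\zeta\in\Gamma\text{ and }P\in F_{\ell a}.
\end{equation}
For each pair $\alpha=(\ell,A)$ with $\emptyset\ne A\subset\cA_\ell$, put
\[
q_\alpha(\zeta):=\max\Big\{0,\ \frac{4|P-P_\ell|}r-1,\
\max_{b\in A}(2\theta_{\ell b}(\zeta)-1),\
\max_{b\in\cA_\ell\setminus A}(1-2\theta_{\ell b}(\zeta))\Big\}.
\]
These functions are $4\del^{-1}$-Lipschitz with respect to $d_\Psi$. They have
two further properties.

First, for every $\zeta\in\Gamma$ there is $\alpha$ with $q_\alpha(\zeta)=0$.
Indeed, take $\ell$ with $|P-P_\ell|<r/4$ and
$A=\{b\in\cA_\ell:\theta_{\ell b}(\zeta)\le\frac12\}$. This set is nonempty by
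\eqref{own}.

Second, let $\zeta\in\Gamma$ and $q_\alpha(\zeta)<1$. Then $|P-P_\ell|<r/2$.
By \eqref{own}, the index $a$ with $P\in F_a$ belongs to $A$. Moreover
$\lam-\rho<g_{\ell bk}(P\cdot k)$ for all $b\in A$ and $k\in\cK$. So
$(P,\lam-\rho)$ satisfies (a) and (b) of Lemma~\ref{lem:glue}, and we obtain
\[
w^{\alpha,\zeta}\in\cS(P,\lam-\rho),\qquad
\|w^{\alpha,\zeta}-V^A\|_\infty\le C_1\eta,\qquad
\|w^{\alpha,\zeta}\|_\infty+\Lip w^{\alpha,\zeta}\le C_1 .
\]

For $\zeta\in\Gamma$ define
\[
W(\cdot,\zeta):=\inf\Big\{w^{\alpha,\zeta'}+\frac{|\zeta-\zeta'|}\del
+3C_1q_\alpha(\zeta)\Big\},
\]
where the infimum is over all $\alpha$ and all $\zeta'\in\Gamma$ with
$q_\alpha(\zeta')<1$. By the first property, $|W|\le C_1$. The function $W$ is
$C_1$-Lipschitz in $y$, and $C\del^{-1}$-Lipschitz in $\zeta$ with respect to
$d_\Psi$.

Terms with $q_\alpha(\zeta)\ge1$ are at least $2C_1$ and can be discarded. If
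$q_\alpha(\zeta)<1$, then $\zeta'=\zeta$ is allowed, and
$|w^{\alpha,\zeta'}-w^{\alpha,\zeta}|\le2C_1\eta$. So terms with
$|\zeta-\zeta'|>2C_1\eta\del$ can be discarded as well. Every remaining term
belongs to $\cS(P,\lam-\rho-2(K+1)C_1\eta\del)$. By (F3), condition \eqref{W}
holds with $L=C/\del$ and $e=C\eta\del$. Proposition~\ref{prop:comp} gives
\[
S_tg-\ol S_tg\le C\big(1+\eta\del t+\sqrt{t/\del}\,\big).
\]
For $t$ large, depending on $\eta$, we may take $\del=\eta^{-2/3}t^{-1/3}$.
With the symmetric lower bound, this gives
$\limsup_{t\to\infty}t^{-2/3}\cE(t)\le C\eta^{1/3}$. Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:rate}}]
The three entries $O(\ep^{1/3})$ are contained in Theorem~\ref{thm:layer}. The
others follow from \eqref{reduce} and Propositions~\ref{prop:1d}
and~\ref{prop:o}.
\end{proof}

\section{Examples}\label{sec:ex}

In Sections~\ref{sub:half} and~\ref{sub:third}, all the $f_i$ are equal to one
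function $f$, so that $m_i^\ep=u$. We write $s^\pm:=\max\{\pm s,0\}$.

\subsection{The exponent $1/2$}\label{sub:half}

This example is the telegraph process; see \cite{Kac}. Let $n=1$, $N=2$,
$c_{12}=c_{21}=1$, $f=|x|$, and
\[
H_1(p)=p+2(|p|-1)^+,\qquad H_2(p)=-p+2(|p|-1)^+ .
\]
Constant correctors give $\ol H(P)=2(|P|-1)^+$, so $u=|x|$. The pairs
$\pm(x-\frac\ep2,x+\frac\ep2)-\frac\ep2$ are stationary solutions lying below
$f$. Hence $u_i^\ep\ge|x|-\ep$.

Let $\beta:=\sqrt{2\ep T}$, with $\ep$ so small that $\ep\le\beta/4$. The pair
\[
\ul u_1=\frac{(x-\ep/2)^2+\ep t}{2\beta}-\ep,\qquad
\ul u_2=\frac{(x+\ep/2)^2+\ep t}{2\beta}-\ep
\]
solves the system in $\{|x|<\beta/2\}$. It lies below $|x|$ there at $t=0$, and
below $|x|-\ep$ when $|x|=\beta/2$ and $t\le T$. By comparison,
\begin{equation}\label{lowhalf}
E(\ep)\ge u_1^\ep(0,T)\ge\tfrac14\sqrt{2\ep T}-\ep .
\end{equation}

\subsection{The exponent $1/3$}\label{sub:third}

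We use two models. Each has two channels, with Hamiltonians $-a^+$ and $-a^-$,
and passing from one channel to the other has a cost. In the first model the
channels are separated in a space variable. In the second they are separated
by the modes, which saves one dimension.

Fix $\theta,\chi_+\in C^\infty(\T;[0,1])$ such that
\begin{gather*}
\theta=1\text{ on }[-\tfrac18,\tfrac18],\qquad
\theta(s+\tfrac12)=1-\theta(s),\qquad|\theta'|\le6,\\
\operatorname{supp}\chi_+\subset(-\tfrac18,\tfrac18),\qquad\chi_+(0)=1 .
\end{gather*}
Put $\chi_-:=\chi_+(\cdot-\frac12)$ and $\Theta(p):=(|p|-4)^+$. The functions
$\theta$ and $\chi_\pm$ are always evaluated at $s=y_n$.

\smallskip\noindent
\emph{Model} I ($n\ge2$, $d:=n-1$). Take $N=2$, $c_{12}=c_{21}=1$, and
\[
H_1=H_2=\Theta(p)-\chi_+a^+(p)-\chi_-a^-(p)-(1-\chi_+-\chi_-).
\]
Both components of $u^\ep$ solve the same single equation.

\smallskip\noindent
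\emph{Model} II ($n\ge1$, $d:=n$). Take three modes $+,-,0$, with
\begin{gather*}
H_\pm=\Theta(p)-a^\pm(p),\qquad H_0=\Theta(p),\\
c_{\pm0}=\chi_\pm,\qquad c_{0+}=\theta,\qquad c_{0-}=1-\theta,\qquad
c_{+-}=c_{-+}=0 .
\end{gather*}

In both models $a$ is a Lipschitz function with $|a|\le1$, to be chosen. If
$d=1$, then $a=a(p_1)$ and $f=|x_1|$. If $d\ge2$, then $a=a(p_1,p_2)$ and
$f=|x_1|+|x_2|$. Assumptions (A1)--(A5) hold, with $H_i^\infty=|p|$ and
$\gamma=0$.

\begin{lem}\label{lem:flat}
In both models $\ol H(P)=0$ for $|P|\le2$. In particular $u(x,t)=f(x)$.
\end{lem}

\begin{proof}
The zero function is a subsolution at level $0$. By
Proposition~\ref{prop:cell}, it remains to find an element of $\cS(P,0)$. One
of the numbers $a^\pm(P)$ vanishes, and by symmetry we may assume $a^+(P)=0$.
Distances below are taken in $\T$. There is nothing to check at a concave kink.

In Model I take $v=28\dist(s,0)$. At $s=0$ the Hamiltonian equals
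$\Theta\ge0$, because $a$ does not depend on $p_n$. Where $v$ is
differentiable, $\Theta\ge22$ and the remaining terms are at least $-1$.

In Model II take
\[
v_+=0,\qquad v_0=28\dist\big(s,[-\tfrac18,\tfrac18]\big),\qquad
v_-=v_0(\tfrac12)+1+28\dist(s,\tfrac12).
\]
The equation for mode $+$ holds because $v_0=0$ on the support of $\chi_+$. For
mode $-$, note that $v_--v_0\ge1$ everywhere. At $s=\frac12$ the coupling term
is at least $1\ge a^-$. Where $v_-$ is differentiable, $\Theta\ge22$. For mode
$0$, the coupling term vanishes on $[-\frac18,\frac18]$. Outside this interval
it is at least $-(v_--v_0)\ge-1-56\cdot\frac38=-22$, while $\Theta\ge22$.
\end{proof}

\begin{lem}\label{lem:low}
Let $0<w\le\frac14$, and let $h>0$ be such that $w/h$ is an even integer. Let
$q\in[0,\frac18]$, with $q=0$ if $d=1$. Suppose that
\[
a(p_1,q)=h\cos(\pi p_1/h)\qquad\text{for }p_1\in[w,2w],
\]
where the second argument is omitted if $d=1$. Then, in both models,
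\[
E(\ep)\ge\tfrac12h\min\{T,1\}-\ep\qquad\text{whenever }\ep\ge4h^3/w .
\]
\end{lem}

\begin{proof}
Let $\Sigma_+$ and $\Sigma_-$ be the sets of even and of odd multiples of $h$
in $[w,2w]$. Thus $a^\pm(p_1,q)=h$ for $p_1\in\Sigma_\pm$. With $\beta:=4h/w$,
put
\[
\phi_\pm(x_1):=\max_{p\in\Sigma_\pm}
\Big\{px_1-\frac\beta2\Big(p-\frac{3w}2\Big)^2\Big\},\qquad
\phi(x_1):=\frac{3w}2x_1+\frac{x_1^2}{2\beta}.
\]
The function $\phi$ is the same maximum taken over all $p\in\R$. For
$|x_1|\le2h$ its maximizer lies in $[w,2w]$, hence within $h$ of each of
$\Sigma_\pm$. So in the slab $\{|x_1|\le2h\}$,
\begin{equation}\label{poly}
0\le\phi-\phi_\pm\le\beta h^2/2\le\ep/2,\qquad\phi\le|x_1|/2 .
\end{equation}
In this slab define
\[
\ul u_\pm:=\phi_\pm(x_1)+qx_2+\frac{ht}2,\qquad
\ul u_0:=\theta\Big(\frac{x_n}\ep\Big)\ul u_+
+\Big(1-\theta\Big(\frac{x_n}\ep\Big)\Big)\ul u_--\frac{\ep h}2,
\]
omitting $qx_2$ if $d=1$. By \eqref{poly}, all spatial gradients are bounded by
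$\frac12+\frac18+3<4$, so $\Theta$ vanishes on them. Since $\phi_\pm$ is convex
and piecewise affine, a test function touching $\ul u_\pm$ from above has
$p_1\in\Sigma_\pm$, and $p_2=q$ if $d\ge2$. Hence $a^\pm(p)=h$ for such a test
function.

In Model I, $\ul u_0$ is a subsolution. Indeed, near the support of $\chi_\pm$
it differs from $\ul u_\pm$ by a constant, and the Hamiltonian is at most $-h$
there. Off these supports the Hamiltonian equals $-1$.

In Model II, $(\ul u_+,\ul u_-,\ul u_0)$ is a subsolution. The left-hand side
of the equation is $\frac h2-h+\chi_\pm\frac h2\le0$ in the modes $\pm$, and it
is $\frac h2-\frac h2=0$ in mode $0$.

The function $f$ is also a subsolution in both models. By \eqref{poly}, the
functions $\ul u_\pm$ and $\ul u_0$ are at most $f$ at $t=0$. They are strictly
less than $f$ when $|x_1|=2h$ and $t\le1$. So their maxima with $f$, extended
by $f$ outside the slab, give a subsolution for $t\le1$ with initial value $f$.
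By comparison, $u_i^\ep(0,t)\ge ht/2-\ep$ for $t\le1$. On the other hand,
$u(0,t)=0$ by Lemma~\ref{lem:flat}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:sharp}}]
The entry $O(\ep^{1/2})$ is settled by \eqref{lowhalf}. For the remaining
entries we use Model I in the first row and Model II in the second. Then the
entries $O(\ep^{1/3})$ are exactly those with $d\ge2$, and the entries
$o(\ep^{1/3})$ are those with $d=1$.

Let $d\ge2$. For $j\ge3$ prescribe $a(p_1,2^{-j}):=2^{-j}\cos(2^j\pi p_1)$.
This function is Lipschitz on the union of these lines, because
$2^{-j}+2^{-l}\le3|2^{-j}-2^{-l}|$ for $j\ne l$. Extend it to a Lipschitz
function on $\R^2$ with $|a|\le1$. Given a small $\ep$, choose $h=2^{-j}$ with
$16h^3\le\ep<128h^3$. Lemma~\ref{lem:low}, with $w=\frac14$ and $q=h$, gives
\[
E(\ep)\ge\tfrac1{12}\min\{T,1\}\,\ep^{1/3}-\ep .
\]

Let $d=1$, and put $w_j:=4^{-j}$ for $j\ge1$. Choose $h_j$, with $w_j/h_j$ an
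even integer, so small that $\ep_j:=4h_j^3/w_j$ satisfies
\[
\varrho(\ep_j)+\ep_j^{2/3}\le\tfrac12\min\{T,1\}\,(w_j/4)^{1/3}.
\]
Prescribe $a(p_1):=h_j\cos(\pi p_1/h_j)$ on $[w_j,2w_j]$. We have
$h_j\le w_j/2$, and the $j$-th interval is at distance at least $w_j/2$ from
all later ones. So $a$ has a Lipschitz extension to $\R$ with $|a|\le1$. Since
$h_j=(w_j/4)^{1/3}\ep_j^{1/3}$, Lemma~\ref{lem:low} gives
$E(\ep_j)\ge\varrho(\ep_j)\ep_j^{1/3}$.
\end{proof}

\begin{rem}
In \cite{MT} the data are $C^1$ with bounded gradient. This restriction does
not improve the rates. Given $f$ as above, choose equi-Lipschitz functions
$f^k\in C_c^\infty(\R^n)$ converging locally uniformly to $f$. Let
$F:=\sum_kf^k(\cdot-x_k)$, where the supports are at mutual distance at least
$1$. Then $F$ is smooth with bounded gradient. For fixed $\ep$, suitable
translates of $F$ by vectors of $\ep\Z^n$ converge, along a subsequence, to
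$f(\cdot+b)$ with $|b|\le\sqrt n\,\ep$. By (F1), the error for $F$ is at least
the error for $f$ minus $C\ep$.
\end{rem}

\subsection{The effective initial datum}\label{sub:fail}

Let $n=1$, $N=2$, $c_{12}=c_{21}=c(y):=2+\cos2\pi y$, and $f\equiv(1,0)$. For
$\sigma>0$, let $Z^\sigma$ solve (I) with $H_i^\infty=\sigma|p|$ and $z=(1,0)$,
and let $\Lambda_\sigma$ be its limit. We claim that
\begin{equation}\label{Lam}
\tfrac12-\tfrac\pi2\sigma\le\Lambda_\sigma<\tfrac12 .
\end{equation}
For the lower bound, compare with the subsolution whose two components are
\[
\tfrac12\big(1\pm e^{-2c(y)\tau}\big)-2\pi\sigma\int_0^\tau se^{-2s}\,ds .
\]
For the upper bound, add the two equations and integrate. This gives
\[
2\Lambda_\sigma=1-\sigma\int_0^\infty\!\!\int_\T
\big(|DZ_1^\sigma|+|DZ_2^\sigma|\big)\,dy\,d\tau .
\]
The integral is positive. Otherwise $Z^\sigma$ would not depend on $y$, and the
equation $(Z_1^\sigma)_\tau=-c(y)(Z_1^\sigma-Z_2^\sigma)$ would fail for small
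$\tau$.

By symmetry $\Lambda(0,1)=\Lambda(1,0)<\frac12$, whereas $\Lambda(1,1)=1$. So
$\Lambda$ is nonlinear even for symmetric rates. By \eqref{Lam}, it also
depends on the Hamiltonians.

\begin{proof}[Proof of Theorem {\rm\ref{thm:fail}}]
Keep the rates and data above. By \eqref{Lam}, there is $c_0\in(0,1)$ with
$\Lambda_{c_0}\ne\Lambda_1$. Let $H_1=H_2=h(|p|)$, where $h$ is the Lipschitz
function with $h(0)=0$, with $h'=c_0$ on $(k!,(k+1)!)$ for even $k\ge2$, and
with $h'=1$ elsewhere. Put $\ep_k:=1/(k!\sqrt k)$. Then
$\ep_kh(|p|/\ep_k)\to\sigma|p|$ locally uniformly, where $\sigma=c_0$ along
even $k$ and $\sigma=1$ along odd $k$.

The periodic functions $u^{\ep_k}(\ep_ky,\ep_k\tau)$ take values in $[0,1]$ and
solve (I) with the Hamiltonian $\ep_kh(|p|/\ep_k)$. By stability they converge
to $Z^\sigma$, uniformly for bounded $\tau$. Given $\eta>0$, fix $\tau$ with
$|Z^\sigma(\cdot,\tau)-\Lambda_\sigma|<\eta$. Constants solve $({\rm C}_\ep)$.
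Hence, for large $k$ of the given parity, comparison gives
$|u^{\ep_k}-\Lambda_\sigma|\le2\eta$ for all $t\ge\ep_k\tau$. So at every point
with $t>0$, the two subsequences converge to the different limits
$\Lambda_{c_0}$ and $\Lambda_1$.
\end{proof}

\begin{thebibliography}{QSTY}

\bibitem[Ba]{Ba}
V. Bangert, \emph{Mather sets for twist maps and geodesics on tori},
Dynamics Reported {\bf 1} (1988), 1--56.

\bibitem[CDI]{CDI}
I. Capuzzo-Dolcetta, H. Ishii, \emph{On the rate of convergence in
homogenization of Hamilton--Jacobi equations}, Indiana Univ. Math. J. {\bf 50}
(2001), 1113--1129.

\bibitem[Co]{Co}
W. Cooperman, \emph{Slow periodic homogenization for Hamilton--Jacobi
equations}, arXiv:2302.01879.

\bibitem[EL]{EL}
H. Engler, S. M. Lenhart, \emph{Viscosity solutions for weakly coupled systems
of Hamilton--Jacobi equations}, Proc. London Math. Soc. (3) {\bf 63} (1991),
212--240.

\bibitem[E]{E}
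L. C. Evans, \emph{The perturbed test function method for viscosity solutions
of nonlinear PDE}, Proc. Roy. Soc. Edinburgh Sect. A {\bf 111} (1989),
359--375.

\bibitem[Fe]{Fe}
B. Fehrman, \emph{Stochastic homogenization of monotone systems of viscous
Hamilton--Jacobi equations with convex nonlinearities}, SIAM J. Math. Anal.
{\bf 45} (2013).

\bibitem[IK]{IK}
H. Ishii, S. Koike, \emph{Viscosity solutions for monotone systems of
second-order elliptic PDEs}, Comm. Partial Differential Equations {\bf 16}
(1991), 1095--1128.

\bibitem[JSTY]{JSTY}
The work on convergence rates for nonconvex Hamilton--Jacobi equations cited as
reference [21] in \cite{LWZ}; see Section 1.1 and Remark 4.4 there.

\bibitem[Ka]{Kac}
M. Kac, \emph{A stochastic model related to the telegrapher's equation}, Rocky
Mountain J. Math. {\bf 4} (1974), 497--509.

\bibitem[LPV]{LPV}
P.-L. Lions, G. Papanicolaou, S. R. S. Varadhan, \emph{Homogenization of
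Hamilton--Jacobi equations}, unpublished (1987).

\bibitem[LWZ]{LWZ}
G. Liu, Z. Wang, J. Zhang, \emph{Convergence rate of periodic homogenization
for Hamilton--Jacobi equations with supercritical viscosity},
arXiv:2611.20638.

\bibitem[MN]{MN}
H. Mitake, P. Ni, \emph{Rate of convergence for homogenization of nonlinear
weakly coupled Hamilton--Jacobi systems}, arXiv:2412.06428.

\bibitem[MT]{MT}
H. Mitake, H. V. Tran, \emph{Homogenization of weakly coupled systems of
Hamilton--Jacobi equations with fast switching rates}, Arch. Ration. Mech.
Anal. {\bf 211} (2014), 733--769; arXiv:1204.2748.

\bibitem[MTY]{MTY}
H. Mitake, H. V. Tran, Y. Yu, \emph{Rate of convergence in periodic
homogenization of Hamilton--Jacobi equations: the convex setting}, Arch.
Ration. Mech. Anal. {\bf 233} (2019), 901--934.

\bibitem[Ni]{Ni}
P. Ni, \emph{Quantitative homogenization of first-order ODEs},
arXiv:2508.17628.

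\bibitem[QSTY]{QSTY}
J. Qian, T. Sprekeler, H. V. Tran, Y. Yu, \emph{Optimal rate of convergence in
periodic homogenization of viscous Hamilton--Jacobi equations}, Multiscale
Model. Simul. {\bf 22} (2024).

\bibitem[TY]{TY}
H. V. Tran, Y. Yu, \emph{Optimal convergence rate for periodic homogenization
of convex Hamilton--Jacobi equations}, arXiv:2112.06896.

\end{thebibliography}

\end{document}
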